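\documentclass[leqno,11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LG}{\mathbb{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}

\title{\bfseries Optimal Poisson approximation for the distances\\ between Poisson $k$-flats}
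\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distances between the flats of a Poisson $k$-flat process in $\RR^d$, $k<d/2$, are studied in a window that is met by about $N$ flats. If the directional distribution has a bounded density, it is shown that the total variation distance between the vector of the $m$ smallest distances and its Poisson counterpart has exact order $\min\{1,m/N\}$. Earlier bounds reach only $m=o(\sqrt N)$. For an arbitrary directional distribution, the bound $m/N+m^{q+1}/N^q$ with $q=d-2k$ is obtained, and an example shows that it is best possible in every dimension. The same holds for distances around a positive value and for the restriction of the distance process to a Borel set, for which the leading constant is also identified. The proofs combine a cluster expansion in a convolution algebra with integral geometric estimates.
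\end{abstract}

\section{Introduction}

If $k<d/2$, the flats of a stationary Poisson $k$-flat process in $\RR^d$ typically miss each other, and their mutual distances describe how densely they are arranged. This point of view goes back to Schneider \cite{Sch}; see also \cite{HTW,SW}. Schulte and Th\"ale \cite{ST14} considered the point process $\xi$ formed by the distances of all pairs of flats with midpoint in a growing window. They proved that $\xi$ is asymptotically Poisson near zero and near each positive value. For the distribution function of one order statistic at a fixed argument they obtained the rate $N^{-1/2}$, where $N$ is the order of the number of flats meeting the window.

This rate was improved to $N^{-1}$ in \cite{DST,ST16}. The strongest process-level result we know of is that of Decreusefond, Schulte and Th\"ale \cite[Theorem 3.1]{DST}. On a set containing $\lambda$ distances on average, it places $\xi$ within $O(\lambda^2/N)$ of a Poisson process in the Kantorovich--Rubinstein distance, and hence in total variation. This is informative only for $\lambda=o(\sqrt N)$. For the number of points alone, the Chen--Stein method gains a factor $1/\lambda$, see \cite{BHJ,PS}. As is pointed out in \cite{DST}, the method offers no such factor for the whole process in total variation.

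In this paper, we show that the factor $1/\lambda$ is present nevertheless, provided that the directional distribution has a bounded density. The resulting bound $\lambda/N$ is optimal, and we determine its leading constant. Under the original assumptions of \cite{ST14} the corresponding statement is false, because the distances may satisfy algebraic relations. In that generality we find the optimal bound as well. It guarantees Poisson behaviour for $\lambda=o(N^{q/(q+1)})$, where $q=d-2k$.

Our proofs take place in the convolution algebra of signed measures on point configurations. The use of this algebra, together with $L^2$ smoothing inequalities for Poisson factors, is borrowed from the work of Kerstan \cite{Ker} and Roos \cite{Roos} on independent summands. In particular, \cite{Roos} treats point processes. We handle the dependence by a Mayer expansion with a tree identity of Penrose's type \cite{Pen}, based on depth-first search as in \cite{GS,GW}. The main new step concerns graphs with short cycles. Their total weight can diverge, so they cannot be discarded. Instead we show that their edge lengths have a sufficiently regular joint distribution.

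Section \ref{sec:results} contains the results and Section \ref{sec:background} the expansion. The geometric estimates are derived in Section \ref{sec:graphs}, and the theorems are proved in the last two sections.

\section{Statement of the main results}\label{sec:results}

\subsection{Framework}

Let $\LG_k^d$ be the Grassmannian of $k$-dimensional linear subspaces of $\RR^d$, with Haar probability measure $\nu_k$. For $t>0$ and a probability measure $\QQ$ on $\LG_k^d$, let $\eta$ be a Poisson process of $k$-flats with intensity measure
$$\Theta=t\int_{\LG_k^d}\int_{L^\perp}\one\{L+x\in\,\cdot\,\}\,\dint x\,\QQ(\dint L).$$
We always work under the two assumptions of \cite{ST14}.
\begin{description}
\item[(A1)] Two independent subspaces with distribution $\QQ$ almost surely meet only in $0$.
\item[(A2)] $k\ge1$ and $q:=d-2k\ge1$.
\end{description}
The next assumption, which covers the isotropic case, is made only where we say so.
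\begin{description}
\item[(A3)] $\QQ$ has a bounded density with respect to $\nu_k$.
\end{description}

Two distinct flats $E,F$ of $\eta$ are joined by a unique shortest segment, with length $\dist(E,F)$ and midpoint $\operatorname{mid}(E,F)$. Fix a convex body $K$ with interior points. For $\varrho>0$ put
$$\xi=\frac12\sum_{(E,F)\in\eta^2_{\neq}}\one\{\operatorname{mid}(E,F)\in\varrho K\}\,\delta_{\dist(E,F)},\qquad N=t\varrho^{d-k}.$$
We write $V_i$ for $i$-dimensional volume, $\kappa_q$ for the volume of the unit ball in $\RR^q$, and $[M,L]\le1$ for the subspace determinant. By \cite[Theorem 2.1]{ST14}, the intensity measure $\Lambda$ of $\xi$ satisfies
$$\Lambda([0,u])=\beta\varrho^du^q,\qquad \beta=\frac{t^2}{2}\kappa_qV_d(K)\psi,\qquad\psi=\iint[M,L]\,\QQ(\dint L)\,\QQ(\dint M).$$
Let $\zeta$ be a Poisson process with intensity measure $\Lambda$. The total variation distance is denoted by $\dTV$. All constants depend only on $d,k,K$ and $\QQ$, and $c,C>0$ may change from line to line. Throughout, $N$ is assumed to exceed a sufficiently large constant.

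\subsection{The order of approximation}

\begin{theorem}\label{thm:process}
For every Borel set $A\subset[0,\varrho]$, with $\lambda=\Lambda(A)$,
$$c\min\Big\{1,\frac{\lambda}{N},\frac{\lambda^2}{N}\Big\}\le\dTV(\xi|_A,\zeta|_A)\le C\Big(\frac{\min\{\lambda,\lambda^2\}}{N}+\frac{\lambda^{q+1}}{N^q}\Big).$$
Under {\rm(A3)} the term $\lambda^{q+1}/N^q$ can be omitted, so that the two bounds match.
\end{theorem}

For $\sigma\in[0,\varrho/2]$, let $D_1\le D_2\le\ldots$ be the points of $\xi$ greater than $\sigma$, and let $D_1'\le D_2'\le\ldots$ be those of $\zeta$. Put
$$\Delta_m=\dTV\big((D_1,\ldots,D_m),(D_1',\ldots,D_m')\big).$$

\begin{theorem}\label{thm:order}
For all $m\ge1$ and $\sigma\in[0,\varrho/2]$,
$$c\min\Big\{1,\frac mN\Big\}\le\Delta_m\le C\Big(\frac mN+\frac{m^{q+1}}{N^q}\Big).$$
Under {\rm(A3)} the term $m^{q+1}/N^q$ can be omitted. In that case $\Delta_m\to0$ if and only if $m=o(N)$.
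\end{theorem}

\begin{remark}
For $\sigma=0$, the number $\Delta_m$ dominates
$$\sup_{u\ge0}\Big|\PP(\varrho^{d/q}D_m>u)-e^{-\beta u^q}\sum_{i=0}^{m-1}\frac{(\beta u^q)^i}{i!}\Big|,$$
which is estimated for fixed $u$ in \cite[Theorem 2.4]{ST14}. The situation of \cite[Theorem 2.5]{ST14} corresponds to $\sigma>0$, or to an interval $A$ around $\sigma$ in Theorem \ref{thm:process}.
\end{remark}

Without (A3) the additional term is necessary, for all $d$ and $k$.

\begin{theorem}\label{thm:sharp}
Let $\QQ$ be the invariant distribution on the $k$-dimensional subspaces of a fixed $2k$-dimensional subspace of $\RR^d$. Then {\rm(A1)} holds, and for $A=[0,\delta]$ with $\delta\le\varrho$ and for $\sigma=0$,
$$\dTV(\xi|_A,\zeta|_A)\ge c\min\Big\{1,\frac{\lambda^{q+1}}{N^q}\Big\},\qquad \Delta_m\ge c\min\Big\{1,\frac{m^{q+1}}{N^q}\Big\}.$$
\end{theorem}

\subsection{Exact asymptotics}

Define $\chi=4\,\mathcal I(K)/(V_d(K)\psi)^2$, where, as in \cite[Theorem 2.2]{ST14},
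$$\mathcal I(K)=\int_{\LG_k^d}\int_{M^\perp}V_k\big(K\cap(M+y)\big)^2\,\dint y\,\Big(\int_{\LG_k^d}[M,L]\,\QQ(\dint L)\Big)^2\QQ(\dint M).$$

\begin{theorem}\label{thm:exact}
There are constants $0<\tau_0<\tau_1$ such that the following holds for Borel sets $A\subset[0,\varrho]$ and $\lambda=\Lambda(A)$.
\begin{itemize}
\item[{\rm(i)}] Assume {\rm(A3)}. If $\lambda\to\infty$, $\lambda\le\tau_0N$ and $\sup A/\varrho\to0$, then
$$\dTV(\xi|_A,\zeta|_A)\sim\dTV\big(\cN(0,1),\cN(0,1+\chi\lambda/N)\big),$$
where $\cN(0,v)$ is the centred Gaussian law with variance $v$. If also $\lambda/N\to0$, both sides are asymptotic to $\chi\lambda/(\sqrt{2\pi e}\,N)$.
\item[{\rm(ii)}] If $\lambda\ge\tau_1N$, then $\dTV(\xi|_A,\zeta|_A)\ge1-C/N$.
\end{itemize}
\end{theorem}

\begin{remark}
In (i), the variance of $\xi(A)$ is asymptotic to $\lambda(1+\chi\lambda/N)$. So only the overdispersion of the number of points distinguishes $\xi|_A$ from $\zeta|_A$. The factor $1/\sqrt{2\pi e}$ is familiar from sums of independent indicators, see \cite{BHJ,Roos}. By (ii), this description fails when $\lambda/N$ is large. We do not determine the limit for $\lambda/N$ between $\tau_0$ and $\tau_1$.
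\end{remark}

\section{Background material on cluster expansions}\label{sec:background}

\subsection{Graphs of flats}

A dilation by $1/\varrho$ turns $\eta$ into a process with intensity $N$ and preserves total variation distances. So from now on $\varrho=1$ and $t=N$. Fix a Borel set $A\subset(0,1]$ with $\lambda=\Lambda(A)>0$, and put $\theta=\lambda/t$ and $\mu=\lambda^{-1}\Lambda|_A$. If $p$ denotes the volume of $\{v\in\RR^q:|v|\in A\}$, then
\begin{equation}\label{eq:mu}
\mu(\dint u)=q\kappa_q\,p^{-1}u^{q-1}\one_A(u)\,\dint u,\qquad\theta=\tfrac12V_d(K)\psi\,tp.
\end{equation}

Write $E\sim F$ if the directions of $E$ and $F$ meet only in $0$, $\operatorname{mid}(E,F)\in K$ and $\dist(E,F)\in A$. Let $B$ be a ball containing all points within distance one of $K$. If $E\sim F$, the shortest segment between them lies in $B$. We therefore restrict $\eta$ and $\Theta$ to the set $\XX$ of flats meeting $B$, and note that $\Theta(\XX)=Ct$.

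Let $P_U$ be the orthogonal projection onto a subspace $U$. If $M\cap L=\{0\}$, the map $(a,v)\mapsto P_{L^\perp}a+v$ from $M\times(M+L)^\perp$ to $L^\perp$ has Jacobian $[M,L]$. As in \cite{Sch} and \cite[Lemma 4.1]{ST14}, it follows that for a flat $E$ with direction $M$ and $\varphi\ge0$,
\begin{equation}\label{eq:param}
\int_{L^\perp}\varphi(L+x)\,\dint x=[M,L]\int_E\int_{(M+L)^\perp}\varphi(L+z+v)\,\dint v\,\dint z .
\end{equation}
The shortest segment between $E$ and $L+z+v$ is $[z,z+v]$. Consequently, for every $E$,
\begin{equation}\label{eq:degree}
\Theta\big(\{F:F\sim E,\ \dist(E,F)\in\dint u\}\big)\le C\theta\,\mu(\dint u).
\end{equation}

Let $H$ be a graph with $n$ vertices and edge set $I$, and attach a flat to each vertex. We call $H$ \textbf{present} if the flats at the ends of each edge are related by $\sim$. Let $\gamma_H$ be the measure on $A^I$ obtained by restricting $\Theta^n$ to this event and recording the distances along the edges. Its total mass is $|\gamma_H|$.

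Suppose that $H$ is connected and that $\varphi\ge0$ depends only on the flats at $j\ge1$ given vertices. Applying \eqref{eq:degree} along a spanning forest rooted at these vertices gives
\begin{equation}\label{eq:forest}
\int\one\{H\text{ present}\}\,\varphi\,\dint\Theta^n\le(C\theta)^{n-j}\int\varphi\,\dint\Theta^j,\qquad\text{so that}\quad|\gamma_H|\le t(C\theta)^{n-1}\quad(n\ge2).
\end{equation}
The path and the triangle on three vertices are denoted by $\wedge$ and $\triangle$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:wedge}
|\gamma_\wedge|=\int\Theta(\{F:F\sim E\})^2\,\Theta(\dint E)\ge\frac{(2\lambda)^2}{\Theta(\XX)}\ge c\lambda\theta .
\end{equation}

\subsection{A convolution algebra}

Let $\cM$ be the space of finite signed measures on the set of finite point configurations in $A$. With convolution (superposition of configurations) and the total variation norm $\|\cdot\|$, it is a commutative Banach algebra. Its unit $1$ is the point mass at the empty configuration. We write $\langle u\rangle$ for the point mass at the configuration $\delta_u$. Integrals with values in $\cM$ are taken setwise. Put
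$$Z=\int(\langle u\rangle-1)\,\mu(\dint u),\qquad\Pi_b=e^{bZ}.$$
Then $\Pi_b$ is the law of a Poisson process $\zeta_b$ with intensity measure $b\mu$. The next lemma is a smoothing inequality of the kind used in \cite{Roos}.

\begin{lemma}\label{lem:smooth}
For $b>0$ and $h\in L^2(\mu^j)$,
$$\Big\|\Pi_b\int h(u)\prod_{i=1}^j(\langle u_i\rangle-1)\,\mu^j(\dint u)\Big\|\le\sqrt{j!}\;b^{-j/2}\|h\|_2 .$$
\end{lemma}

\begin{proof}
Integrating a function $\varphi$ with $|\varphi|\le1$ against this signed measure gives $\int h\,T_j\varphi\,\dint\mu^j$. Here $T_j\varphi(u)$ is the expected $j$-fold add-one difference of $\varphi$ at $\zeta_b$. The Fock space isometry \cite[Theorem 1.1]{LP} states that $\operatorname{Var}\varphi(\zeta_b)=\sum_{i\ge1}b^i\|T_i\varphi\|_2^2/i!$. Hence $\|T_j\varphi\|_2^2\le j!\,b^{-j}$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

For a finite measure $\gamma$ on $A^I$ define
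$$S_b(\gamma)=\sup_{0\le\varphi\le1}\Big\|\Pi_b\int\varphi(u)\prod_{i\in I}(\langle u_i\rangle-1)\,\gamma(\dint u)\Big\|.$$
If $\gamma$ is dominated by a sum or an integral of measures, it has a density at most one with respect to it. So $S_b(\gamma)$ is bounded by the corresponding sum or integral of bounds for those measures. Moreover, for $\gamma'$ on $A^{I'}$ and $h\ge0$,
\begin{equation}\label{eq:S}
S_b(\gamma)\le2^{|I|}|\gamma|,\qquad S_b(\gamma\otimes\gamma')\le2^{|I'|}|\gamma'|\,S_b(\gamma),\qquad S_b(h\mu^j)\le\sqrt{j!}\;b^{-j/2}\|h\|_2 .
\end{equation}

\begin{lemma}\label{lem:exp}
Let $\Psi\in\cM$ satisfy $\|\Pi_b\Psi\|\le\varepsilon\lambda/b$ for all $0<b\le\lambda$, where $\varepsilon\le1/(4e)$. Then
$$\|\Pi_{\lambda/2}(e^\Psi-1)\|\le C\varepsilon,\qquad\|\Pi_\lambda(e^\Psi-1-\Psi)\|\le C\varepsilon^2 .$$
The same holds with $\|\cdot\|$ replaced throughout by $\|\cdot\|_\#$, the norm of the image measure under the map that counts the points.
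\end{lemma}

\begin{proof}
Both $\|\cdot\|$ and $\|\cdot\|_\#$ are submultiplicative. So $\Pi_{\lambda/2}\Psi^i=(\Pi_{\lambda/(2i)}\Psi)^i$ has norm at most $(2\varepsilon i)^i\le i!\,(2e\varepsilon)^i$. Now sum the exponential series.
\end{proof}

\subsection{The expansion}

Given flats $E_1,\ldots,E_n$ and a pair $e=\{a,a'\}$, put $w_e=\langle\dist(E_a,E_{a'})\rangle$ if $E_a\sim E_{a'}$, and $w_e=1$ otherwise. Let $f_e=w_e-1$ and
$$\Gamma_H=\int\prod_{e\in H}f_e\,\dint\Theta^n,\qquad\Psi_n=\frac1{n!}\sum_H\Gamma_H,$$
where the sum is over all connected graphs on $\{1,\ldots,n\}$. Note that $\|\Pi_b\Gamma_H\|\le S_b(\gamma_H)$ and that $\Psi_3=\frac12\Gamma_\wedge+\frac16\Gamma_\triangle$.

For a tree $T$ on $\{1,\ldots,n\}$ rooted at $1$, let $R(T)$ be the set of pairs $\{a,a'\}$ such that $a'$ is a proper descendant of a child of $a$ and is larger than that child.

\begin{lemma}\label{lem:cluster}
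For $n\ge2$,
\begin{equation}\label{eq:tree}
\Psi_n=\frac1{n!}\sum_T\int\prod_{e\in T}f_e\prod_{e\in R(T)}w_e\,\dint\Theta^n,\qquad\|\Psi_n\|\le t(C\theta)^{n-1}.
\end{equation}
If $\theta\le c$, the law of $\xi|_A$ is $\Pi_\lambda e^\Psi$, where $\Psi=\sum_{n\ge3}\Psi_n$.
\end{lemma}

\begin{proof}
Explore a connected graph $H$ by depth-first search. That is, start at $1$, always move to the smallest unvisited neighbour, and step back if there is none. We recall from \cite{GS,GW} that the search produces the tree $T$ if and only if $T\subset H\subset T\cup R(T)$. Indeed, every edge outside the search tree joins a vertex $a$ to a descendant, and that descendant was unvisited when the child of $a$ above it was chosen. Conversely, adding pairs from $R(T)$ to $T$ never changes the smallest unvisited neighbour of the current vertex.

Summing over the graphs $H$ that belong to a given $T$ yields the identity in \eqref{eq:tree}. The bound follows from $\|w_e\|=1$, \eqref{eq:forest} and $n^{n-2}/n!\le e^n$.

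Conditioning on $\eta(\XX)$ shows that the law of $\xi|_A$ is
$$e^{-\Theta(\XX)}\sum_{n\ge0}\frac1{n!}\int\prod_e(1+f_e)\,\dint\Theta^n,$$
with the product over all pairs. Expand the product and split each graph into its components. For $\theta\le c$ we have $\sum_n\|\Psi_n\|<\infty$, so the exponential formula turns the series into $\exp(\sum_{n\ge1}\Psi_n)$. Finally, $\Psi_1=\Theta(\XX)$ and $\Psi_2=\lambda Z$.
\end{proof}

\section{Estimates for a single graph}\label{sec:graphs}

In this section $\theta\le1$. We put $q_*=q+1$ if (A3) is assumed, and $q_*=q$ otherwise.

\subsection{Stars}

For $\bE=(E_1,\ldots,E_j)$, let $\omega_\bE$ be the image of $\Theta$, restricted to $\{F:F\sim E_i\text{ for all }i\}$, under the map $F\mapsto(\dist(F,E_i))_{i\le j}$.

\begin{lemma}\label{lem:star}
Let $2\le j\le q_*$ and $1\le b\le\lambda$. For almost all $\bE$ there is a decomposition $\omega_\bE=h_\bE\,\mu^j+\omega_\bE'$ into non-negative measures such that
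$$\int|\omega'_\bE|\,\dint\Theta^j\le Ct\theta^jb^{-3/2},\qquad\int\|h_\bE\|_2^2\,\dint\Theta^j\le Ct\theta^{j+1}\Upsilon,$$
where $\Upsilon=b^{1/2}$. For $j=2$ there are two improvements.
\begin{itemize}
\item[{\rm(a)}] If $q_*\ge3$ or $q=1$, one can take $\Upsilon=1$.
\item[{\rm(b)}] Under {\rm(A3)} one can take $\Upsilon=o(1)$ as $\lambda\to\infty$ and $\sup A\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ and $M_i$ be the directions of $F$ and $E_i$, and let $u_i=\dist(F,E_i)$. Let $n_i\in(L+M_i)^\perp$ be the unit vector along the shortest segment from $E_i$ to $F$, and let $J$ be the $j$-volume of the parallelepiped spanned by $n_1,\ldots,n_j$. We define $\omega'_\bE$ as the part of $\omega_\bE$ that comes from flats $F$ with $J<b^{-2}$.

\paragraph{Step 1: Moments of $J$.} Apply \eqref{eq:param} to each $E_i$ with $F$ fixed. On the set $\{F\sim E_i\text{ for all }i\}$, the image of $\Theta^{j+1}$ under the variables just introduced is then at most
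\begin{equation}\label{eq:starlaw}
Ct^{j+1}\,\PP\otimes\bigotimes_{i=1}^j\big(u_i^{q-1}\one_A(u_i)\,\dint u_i\big).
\end{equation}
Under $\PP$, the subspaces $L,M_1,\ldots,M_j$ are independent with law $\QQ$. Given these, the $n_i$ are independent and uniform on the unit spheres of the $q$-dimensional spaces $(L+M_i)^\perp$. Under (A3), we may replace $\QQ$ by $\nu_k$ at the cost of a constant. Given $L$, the $n_i$ are then independent and uniform on the unit sphere of $L^\perp$, and $\dim L^\perp\ge q+1$.

In either case, each $n_i$ is conditionally uniform on the sphere of a space $U_i$ with $\dim U_i\ge q_*$. Now $J$ is the product of the distances of $n_i$ from the span of $n_1,\ldots,n_{i-1}$. Each factor is at least the length of the projection of $n_i$ onto $U_i\cap\{n_1,\ldots,n_{i-1}\}^\perp$, a space of dimension at least $q_*-j+1$. Successive conditioning gives
\begin{equation}\label{eq:J}
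\EE J^{-\alpha}<\infty\qquad\text{for }0<\alpha<q_*-j+1 .
\end{equation}
Taking $\alpha=3/4$, we obtain $\PP(J<b^{-2})\le Cb^{-3/2}$. With \eqref{eq:starlaw}, this proves the bound for $\omega'_\bE$.

\paragraph{Step 2: The volume of the fibres.} Fix $\bE$ and a subspace $L$ in general position to all $M_i$. For $x\in L^\perp$ and any $y_i\in E_i$ we have $\dist(L+x,E_i)=|P_{(L+M_i)^\perp}(x-y_i)|$, with gradient $n_i$. So the map $\Phi(x)=(\dist(L+x,E_i))_{i\le j}$ has Jacobian $J$. Let $G_L$ be the set of $x$ with $J\ge b^{-2}$ and $L+x\sim E_i$ for all $i$. With $s=d-k-j\ge0$ and $\mathcal H^s$ the Hausdorff measure, we claim that
\begin{equation}\label{eq:fibre}
\mathcal H^s\big(G_L\cap\Phi^{-1}(u)\big)\le Cu_1^{(q-j)_+}.
\end{equation}

The set $\Phi^{-1}(u)\cap\{J>0\}$ is a smooth $s$-manifold, given by $j$ quadratic equations with independent gradients. By Sard's theorem, almost every affine $j$-plane in $L^\perp$ meets it transversally. By B\'ezout's theorem, such a plane meets it in at most $2^j$ points. Crofton's formula \cite[3.2.26]{Fed} thus shows that its $\mathcal H^s$-measure inside any ball of radius $\epsilon$ is at most $C\epsilon^s$.

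Since $G_L\subset P_{L^\perp}B$, this proves \eqref{eq:fibre} for $j=q+1$. For $j\le q$, note that $G_L\cap\Phi^{-1}(u)$ lies within distance $u_1$ of $P_{L^\perp}(E_1\cap B)$. It can therefore be covered by $Cu_1^{-k}$ balls of radius $2u_1$. As $s-k=q-j$, the claim follows.

\paragraph{Step 3: The density.} By the coarea formula, the image under $\Phi$ of Lebesgue measure on $G_L$ has density
$$g_L(u)=\int_{G_L\cap\Phi^{-1}(u)}J^{-1}\,\dint\mathcal H^s .$$
By \eqref{eq:mu}, $h_\bE(u)=(q\kappa_q)^{-j}tp^j\prod_iu_i^{1-q}\int g_L(u)\,\QQ(\dint L)$. We apply the Cauchy--Schwarz inequality in $L$ and on the fibre, then \eqref{eq:fibre}, and then the coarea formula once more. This gives
$$\|h_\bE\|_2^2\le Ct^2p^j\int_{\LG_k^d}\int_{G_L}u_1^{(q-j)_+}\,J^{-1}\prod_{i=1}^ju_i^{1-q}\,\dint x\,\QQ(\dint L).$$
Splitting the integral at $p^{1/q}$ shows that $\int_Au^a\,\dint u\le Cp^{(a+1)/q}$ for $0\le a\le q-1$. Integration over $\bE$ by means of \eqref{eq:starlaw} therefore yields
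\begin{align*}
\int\|h_\bE\|_2^2\,\dint\Theta^j&\le Ct^{j+2}p^j\,\EE[J^{-1};J\ge b^{-2}]\int_Au^{(q-j)_+}\dint u\,\Big(\int_A\dint u\Big)^{j-1}\\
&\le Ct\theta^{j+1}\,p^{(j-q)_+/q}\,\EE[J^{-1};J\ge b^{-2}].
\end{align*}
The last expectation is at most $b^{1/2}\EE J^{-3/4}$. Since $p\le\kappa_q$, we can take $\Upsilon=b^{1/2}$.

\paragraph{Step 4: The case $j=2$.} If $q=1$, the extra factor $p\le C\theta^2/\lambda$ allows $\Upsilon=\lambda^{-1/2}$. If $q_*\ge3$, then $\EE J^{-1}<\infty$ by \eqref{eq:J}. This proves (a), and also (b) for $q=1$.

Now assume (A3) and $q\ge2$. Let $\alpha\le1$ be the norm of the restriction of $P_{(L+M_2)^\perp}$ to $M_1$. It is almost surely positive. In the covering of Step 2, only points $z\in E_1\cap B$ with $\dist(L+z,E_2)\le2\sup A$ are needed. They lie in a slab of $E_1$ of width $4\sup A/\alpha$. So the right side of \eqref{eq:fibre} can be multiplied by $\min\{1,\sup A/\alpha\}$, and we can take $\Upsilon=\EE[J^{-1}\min\{1,\sup A/\alpha\}]$. This tends to zero by dominated convergence.
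\end{proof}

\subsection{Long cycles}

\begin{lemma}\label{lem:cycle}
Assume {\rm(A3)}. If $H$ is a cycle of length $\ell\ge q+3$, then $|\gamma_H|\le(C\theta)^\ell$. If $H$ is a fixed cycle of this kind with one chord added, then $|\gamma_H|=o(\theta^\ell)$ as $\sup A\to0$.
\end{lemma}

\begin{proof}
Let $E_1,\ldots,E_\ell$ be the flats along the cycle, with directions $M_1,\ldots,M_\ell$. Using \eqref{eq:param}, write $E_{i+1}=M_{i+1}+z_i+v_i$ with $z_i\in E_i\cap B$ and $|v_i|\in A$. For $2\le i<\ell$ we have $z_i=z_{i-1}+v_{i-1}+a_i$, where $a_i\in M_i$ and $|a_i|\le\operatorname{diam}B$. Put $a=(a_2,\ldots,a_{\ell-1})$ and $P_r=P_{(M_1+M_r)^\perp}$. Then, for $3\le r\le\ell$,
$$\dist(E_1,E_r)=|T_ra+y_r|,\qquad T_ra=P_r(a_2+\ldots+a_{r-1}),$$
where $y_r$ does not depend on $a$. Integrating over $E_1$, $z_1$ and the $v_i$, we obtain
$$|\gamma_H|\le C^\ell t^\ell p^{\ell-1}\,\EE\sup_y\vol\{a:|a_i|\le\operatorname{diam}B,\ |T_\ell a+y|\in A\}.$$
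Here the expectation is over independent directions with law $\nu_k$. Fixing all $a_i$ with $i>q+2$ shows that the volume is at most $C^\ell p\,(\det\Sigma)^{-1/2}$, where $\Sigma=\sum_{i=2}^{q+2}P_\ell P_{M_i}P_\ell$ acts on $(M_1+M_\ell)^\perp$.

For $2\le i\le q+2$, realise $M_i$ as the range of a standard Gaussian $d\times k$ matrix $G_i$. Then $G_iG_i^{\mathsf T}\le\|G_i\|^2P_{M_i}$, and hence
$$(\det\Sigma)^{-1/2}\le\max_i\|G_i\|^q\,\det(GG^{\mathsf T})^{-1/2},$$
where $G=(P_\ell G_2,\ldots,P_\ell G_{q+2})$ is a standard Gaussian $q\times k(q+1)$ matrix. The determinant of $GG^{\mathsf T}$ is a product of independent chi-squared variables, each with at least two degrees of freedom. So $\det(GG^{\mathsf T})^{-1/2}\in L^{3/2}$, and H\"older's inequality gives $\EE(\det\Sigma)^{-1/2}\le C$. This proves the first assertion.

A chord $\{1,r\}$ with $3\le r<\ell$ adds the condition $|T_ra+y_r|\le\sup A$. If $T_r$ does not vanish on $\ker T_\ell$, this confines $a$, on each translate of $\ker T_\ell$, to a slab of width $O(\sup A)$. The volume is then $o(p)$, and dominated convergence gives the second assertion.

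It remains to show that almost surely $T_r$ does not vanish on $\ker T_\ell$. If it does, then for every $x\in(M_1+M_r)^\perp$ there is $x'\in(M_1+M_\ell)^\perp$ with $\langle x,T_ra\rangle=\langle x',T_\ell a\rangle$ for all $a$. Writing $x=(x-x')+x'$, we see that
$$(M_1+M_r)^\perp\subset(M_1+\ldots+M_r)^\perp+(M_r+\ldots+M_\ell+M_1)^\perp .$$
Almost surely, the two spaces on the right have dimensions $(q-(r-2)k)_+$ and $(q-(\ell-r)k)_+$. Both numbers are less than $q$, and so is their sum, because $(\ell-2)k>q$. As the left side has dimension $q$, the inclusion has probability zero.
\end{proof}

\subsection{General graphs}

If a connected graph is not a tree, its \textbf{core} is what remains after vertices of degree one have been deleted repeatedly. A vertex is \textbf{non-separating} if its deletion leaves a connected graph.

\begin{lemma}\label{lem:graph}
Let $1\le b\le\lambda$, and let $H$ be a connected graph with $n\ge3$ vertices and edge set $I$.
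\begin{itemize}
\item[{\rm(a)}] If $H$ is a tree, then $S_b(\gamma_H)\le C^nt\theta^{n-1}b^{-\min\{n-1,3\}/2}$.
\item[{\rm(b)}] Suppose that the core of $H$, as a graph in its own right, has a non-separating vertex of degree $j\le q_*$. Then, with $\Upsilon$ from Lemma \ref{lem:star},
$$S_b(\gamma_H)\le C^{|I|}t\theta^{n-1}\big(b^{-3/2}+\Upsilon^{1/2}b^{-j/2}\big).$$
\item[{\rm(c)}] If $q_*\ge2$, then $S_b(\gamma_\triangle)\le Ct\theta^2b^{-5/4}$.
\end{itemize}
In particular, $S_b(\gamma_H)\le C^{|I|}t\theta^{n-1}/b$ in all these cases, except possibly in {\rm(b)} when $j=q=q_*=2$.
\end{lemma}

\begin{proof}
If $H'$ is obtained from $H$ by deleting a vertex of degree one, then $\gamma_H\le\gamma_{H'}\otimes C\theta\mu$ by \eqref{eq:degree}. For a tree this gives $\gamma_H\le t(C\theta)^{n-1}\mu^{n-1}$, and (a) follows from \eqref{eq:S}. It also shows that in (b) we may assume that $H$ equals its core.

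Let $H^-$ be $H$ without the given vertex, and let $\bE$ be the flats at its $j$ neighbours. Given the flats of $H^-$, the distances along the edges of $H^-$ are fixed and the other $j$ distances are governed by $\omega_\bE$. So \eqref{eq:S} gives
$$S_b(\gamma_H)\le C^{|I|}\int\one\{H^-\text{ present}\}\big(|\omega'_\bE|+b^{-j/2}\|h_\bE\|_2\big)\,\dint\Theta^{n-1}.$$
By \eqref{eq:forest} and Lemma \ref{lem:star}, the term $|\omega'_\bE|$ contributes at most $t(C\theta)^{n-1}b^{-3/2}$ to the integral. By the Cauchy--Schwarz inequality and the same two results,
$$\int\one\{H^-\text{ present}\}\,\|h_\bE\|_2\,\dint\Theta^{n-1}\le\big(t(C\theta)^{n-2}\big)^{1/2}\big((C\theta)^{n-1-j}\,Ct\theta^{j+1}\Upsilon\big)^{1/2}.$$
This proves (b).

For (c), write $\gamma_\triangle=\int\one\{E_1\sim E_2\}\,\omega_\bE\otimes\delta_{\dist(E_1,E_2)}\,\dint\Theta^2$. The part coming from $\omega'_\bE$ has mass at most $Ct\theta^2b^{-3/2}$. The integral of a function $\varphi\ge0$ against the other part is at most
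$$\int\one\{E_1\sim E_2\}\,\|h_\bE\|_2\,\|\varphi(\cdot,\cdot,\dist(E_1,E_2))\|_2\,\dint\Theta^2\le C(t\theta^3b^{1/2})^{1/2}(2\lambda)^{1/2}\|\varphi\|_2 .$$
So that part has a $\mu^3$-density with $L^2$-norm at most $Ct\theta^2b^{1/4}$, and \eqref{eq:S} gives (c).

The last assertion follows with $\Upsilon=b^{1/2}$ for $j\ge3$, and from Lemma \ref{lem:star}(a) for $j=2$.
\end{proof}

\section{Proof of Theorems \ref{thm:process} and \ref{thm:order}}

\subsection{A factorisation}

Put $\varepsilon(x)=x/N$ if (A3) is assumed, and $\varepsilon(x)=x/N+x^{q+1}/N^q$ otherwise.

\begin{proposition}\label{prop:factor}
There is $\varepsilon_0\in(0,1)$ such that, if $\varepsilon(\lambda)\le\varepsilon_0$, the law of $\xi|_A$ equals $\Pi_\lambda+\Pi_{\lambda/2}W$ for some $W\in\cM$ with $\|W\|\le C\varepsilon(\lambda)$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:Psin}
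\|\Pi_b\Psi_n\|\le C^n\theta^{n-2}\lambda/b,\qquad0<b\le\lambda,
\end{equation}
for $3\le n\le q+1$, and under (A3) for all $n\ge3$. For $b<1$ this follows from \eqref{eq:tree}, so let $b\ge1$.

First let $n\le q+1$. If a connected graph on $n$ vertices is not a tree, a leaf of a spanning tree of its core is non-separating and has degree $j\le q$. If $j=q=2$, the graph is the triangle. So Lemma \ref{lem:graph} applies to each of the boundedly many graphs, and \eqref{eq:Psin} follows.

Now assume (A3), and consider the term of a tree $T$ in \eqref{eq:tree}. Call a pair in $R(T)$ short if it closes with $T$ a cycle of length at most $q+2$, and long otherwise. Deleting the factors $w_e$ of the long pairs changes the integrand only where $T$ and some long pair are both present, and there by at most $2^n$ in norm. By Lemma \ref{lem:cycle} and \eqref{eq:forest}, the resulting error is at most $n^22^n(C\theta)^n$.

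There are at most $qn$ short pairs. Expanding the remaining factors $w_e=1+f_e$ thus produces at most $2^{qn}$ terms $\Gamma_H$, where $H$ consists of $T$ and some short pairs. Suppose that $H\neq T$. The edges of $T$ within the core of $H$ form a spanning tree of the core. Take a vertex of the core with maximal depth in $T$. Its neighbours in the core are among its $q+1$ nearest ancestors, so it has degree at most $q+1$ there. It is a leaf of the spanning tree, hence non-separating. Lemma \ref{lem:graph} therefore gives $\|\Pi_b\Gamma_H\|\le C^nt\theta^{n-1}/b$ for all these $H$, and also for $H=T$. Summing over $H$ and over the $n^{n-2}$ trees proves \eqref{eq:Psin}.

Without (A3), we use in addition that $\sum_{n\ge q+2}\|\Psi_n\|\le Ct\theta^{q+1}=C\lambda^{q+1}/N^q$ by \eqref{eq:tree}. In both cases $\|\Pi_b\Psi\|\le C\varepsilon(\lambda)\lambda/b$ for $0<b\le\lambda$. The assertion follows from Lemmas \ref{lem:exp} and \ref{lem:cluster}, with $W=\Pi_{\lambda/2}(e^\Psi-1)$.
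\end{proof}

\subsection{The upper bounds}

For $\lambda\ge1$, the upper bound in Theorem \ref{thm:process} follows from Proposition \ref{prop:factor}, being trivial if $\varepsilon(\lambda)>\varepsilon_0$. For $\lambda\le1$, we have $\theta\le1/N$, and Lemma \ref{lem:cluster} gives $\|e^\Psi-1\|\le C\|\Psi\|\le C\lambda^2/N$.

We turn to Theorem \ref{thm:order}. Put $\lambda_i=2^{i+2}m$. We may assume that $\varepsilon(\lambda_0)\le\varepsilon_0$, and we let $i_*$ be the largest index with $\varepsilon(\lambda_{i_*})\le\varepsilon_0$. Since $\Lambda((1/2,1])\ge cN^2\ge N$, there are intervals $A_i\subset(0,1]$ with left end point $\sigma$ and $\Lambda(A_i)=\lambda_i$ for $0\le i\le i_*$. Put $A_{-1}=\emptyset$.

Let $\mathcal E$ be an event determined by the first $m$ points after $\sigma$. Let $\mathcal E_i$ be the part of $\mathcal E$ on which the $m$-th point lies in $A_i\setminus A_{i-1}$. Then $\mathcal E_i$ depends only on the restriction to $A_i$, and it forces $A_{i-1}$ to contain fewer than $m$ points. Apply Proposition \ref{prop:factor} to $A_i$. For $i\ge1$, the factor $\Pi_{\lambda_i/2}$ alone puts a Poisson number of points with mean $2^im$ into $A_{i-1}$. By Chernoff's bound, this number is less than $m$ with probability at most $\exp(-2^i/8)$. Hence, for $0\le i\le i_*$,
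$$|\PP(\xi\in\mathcal E_i)-\PP(\zeta\in\mathcal E_i)|\le C\varepsilon(\lambda_i)\exp(-2^i/8).$$

By the same argument, each of the two processes has fewer than $m$ points in $A_{i_*}$ with probability at most $C\exp(-2^{i_*}/8)$. The choice of $i_*$ implies $1\le C\varepsilon(\lambda_{i_*})$. Since $\varepsilon(\lambda_i)\le2^{(q+1)(i+2)}\varepsilon(m)$, summation over $i$ gives $\Delta_m\le C\varepsilon(m)$. \hfill$\Box$

\subsection{The lower bounds}

\paragraph{Step 1: Small $\lambda$.} Let $\lambda\le1$. Evaluation at the empty configuration is multiplicative on $\cM$. So Lemma \ref{lem:cluster} gives
$$\PP(\xi(A)=0)=\exp\big(-\lambda+\tfrac12|\gamma_\wedge|-\tfrac16|\gamma_\triangle|+O(\lambda\theta^2)\big).$$
From $|\gamma_\triangle|\le|\gamma_\wedge|$, \eqref{eq:wedge} and $\theta\le1/N$, we conclude that
\begin{equation}\label{eq:low1}
\PP(\xi(A)=0)-\PP(\zeta(A)=0)\ge c\lambda^2/N .
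\end{equation}

\paragraph{Step 2: Large $\lambda$.} Let $\theta\le c$. Counting the points maps every $\langle u\rangle$ to the point mass $x$ at $1$. By \eqref{eq:tree}, it maps $\Psi_n$ to $(x-1)^{n-1}$ times a measure of norm at most $t(C\theta)^{n-1}$. It maps $\Gamma_\wedge$ to $|\gamma_\wedge|(x-1)^2$ and $\Gamma_\triangle$ to $|\gamma_\triangle|(x-1)^3$. Lemma \ref{lem:smooth} with $h=1$ now gives
$$\|\Pi_b\Psi\|_\#\le C\theta\lambda/b,\qquad\|\Pi_\lambda(\Psi-\tfrac12\Gamma_\wedge)\|_\#\le C\theta\lambda^{-1/2}.$$
Put $\pi_n=e^{-\lambda}\lambda^n/n!$. By Lemma \ref{lem:exp},
$$\PP(\xi(A)\le n)-\PP(\zeta(A)\le n)=\tfrac12|\gamma_\wedge|(\pi_n-\pi_{n-1})+O(\theta\lambda^{-1/2}+\theta^2).$$
For large $\lambda$ and $n=\lfloor\lambda-\sqrt\lambda\rfloor$ we have $\pi_n-\pi_{n-1}=\pi_n(1-n/\lambda)\ge c/\lambda$. In view of \eqref{eq:wedge}, there are constants $C_1\ge1$ and $c_1\le1$ such that, for this $n$,
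\begin{equation}\label{eq:low2}
\PP(\xi(A)\le n)-\PP(\zeta(A)\le n)\ge c\lambda/N\qquad\text{if }C_1\le\lambda\le c_1N .
\end{equation}

\paragraph{Step 3: Completing the proof.} For Theorem \ref{thm:process}, if $\lambda<C_1$, apply \eqref{eq:low1} to a subset of $A$ with $\Lambda$-measure $\min\{\lambda,1\}$. Otherwise apply \eqref{eq:low2} to a subset with measure $\min\{\lambda,c_1N\}$.

For Theorem \ref{thm:order}, take an interval with left end point $\sigma$. Let its measure be $1$ if $m<C_1$, and $\min\{m,c_1N\}$ otherwise. Since $n<m$, the events in \eqref{eq:low1} and \eqref{eq:low2} are then determined by the first $m$ points after $\sigma$. \hfill$\Box$

\section{Proof of Theorems \ref{thm:sharp} and \ref{thm:exact}}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $U$ be the given $2k$-dimensional subspace. Two independent directions are almost surely complementary in $U$, so (A1) holds. Each flat of $\eta$ has the form $E'+y$, with a $k$-flat $E'\subset U$ and $y\in U^\perp\cong\RR^q$. In these coordinates, $\Theta$ is $t$ times the product of an invariant measure and Lebesgue measure. The flats $E_1'+y_1$ and $E_2'+y_2$ have distance $|y_1-y_2|$ and midpoint $(E_1'\cap E_2')+(y_1+y_2)/2$.

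By stationarity, we may assume that $K\supset B_U+Q$, where $B_U$ is a centred ball in $U$ and $Q$ is a cube in $U^\perp$. Choose $q+2$ pairwise complementary $k$-dimensional subspaces of $U$. In the space of $k$-flats of $U$, take disjoint, relatively compact neighbourhoods $O_1,\ldots,O_{q+2}$ of them, so small that flats from different neighbourhoods meet in a single point of $B_U$.

Divide $Q$ into congruent cubes of diameter at most $\delta$, their number being of order $\delta^{-q}$. Let $Y$ count the tuples $(E_i'+y_i)_{i\le q+2}$ of flats of $\eta$ with $E_i'\in O_i$ and all $y_i$ in the same small cube. Suppose that $\theta\le1$, and recall that $\theta$ is of order $t\delta^q$. The small cubes carry such a tuple independently, each with probability at least $c\theta^{q+2}$. With $r=t\theta^{q+1}=\lambda^{q+1}/N^q$, we obtain
$$\PP(Y\ge1)\ge c\min\{1,r\},\qquad\EE Y\le Cr .$$

If $Y\ge1$, then $\xi|_A$ contains all $\binom{q+2}{2}$ distances between $q+2$ points of $\RR^q$. Their Cayley--Menger determinant vanishes. This determinant is a non-zero polynomial and $\Lambda$ is absolutely continuous. So, almost surely, no tuple of distinct points of $\zeta$ satisfies this relation. This proves the first bound for $\theta\le1$. For $\theta>1$, pass to a subinterval with $\theta=1$.

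For the second bound, choose $\delta$ such that $\lambda=c_2\min\{m,N^{q/(q+1)}\}$ with a small constant $c_2$. Then $r\le1$ and $\theta\le1$. By \eqref{eq:degree}, adding $q+2$ fixed flats to $\eta$ raises $\EE\xi(A)$ by at most $C$. The Mecke formula gives
$$\PP(Y\ge1,\ \xi(A)>m)\le\EE[Y\xi(A)]/m\le Cr(\lambda+C)/m .$$
This is at most $\PP(Y\ge1)/2$ if $c_2$ is small and $m$ exceeds a constant. So the relation occurs among $D_1,\ldots,D_m$ with probability at least $cr$, as required. For bounded $m$, the assertion follows from Theorem \ref{thm:order}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:exact}}

We first prove (i), with $\tau_0$ sufficiently small. Fix $i\ge1$ and put $b=\lambda/i$.

\paragraph{Step 1: Negligible graphs.} We claim that $S_b(\gamma_H)=o(\theta)$ for every fixed connected graph $H\ne\wedge$ with at least three vertices. For trees this is Lemma \ref{lem:graph}(a). Otherwise, run a depth-first search on the core of $H$. The last vertex visited is non-separating, and its $j\ge2$ neighbours in the core are ancestors of it.

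If $j\le q+1$, the claim follows from Lemma \ref{lem:graph}(b), together with Lemma \ref{lem:star}(b) when $j=2$. If $j\ge q+2$, the edge to the most distant of these ancestors closes a cycle of length at least $q+3$, and this cycle has a chord because $j\ge3$. Then $|\gamma_H|=o(\theta)$ by Lemma \ref{lem:cycle} and \eqref{eq:forest}.

\paragraph{Step 2: The main term.} By \eqref{eq:param}, $\gamma_\wedge$ has the $\mu^2$-density $(tp)^2\int a_E(u_1)a_E(u_2)\,\Theta(\dint E)$. Here, for $E$ with direction $M$, the number $a_E(u)$ is the mean of $[M,L]\,V_k(E\cap(K-v/2))$, where $L$ has law $\QQ$ and $v$ is uniform on the sphere of radius $u$ in $(M+L)^\perp$.

For almost every $E$ we have $V_k(E\cap\partial K)=0$, so that $V_k(E\cap(K-v/2))\to V_k(E\cap K)$ as $v\to0$. By dominated convergence and \eqref{eq:mu}, the density equals $t^3p^2(\mathcal I(K)+o(1))=(\chi+o(1))\lambda\theta$, uniformly on $A^2$.

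Put $s=\chi\lambda\theta/2$. Lemma \ref{lem:smooth} gives $\|\Pi_b(\frac12\Gamma_\wedge-sZ^2)\|=o(\theta)$. We combine this with Step 1, using \eqref{eq:Psin} to dominate the sum over $n$, and obtain
\begin{equation}\label{eq:main}
\|\Pi_{\lambda/i}(\Psi-sZ^2)\|=o(\theta)\qquad\text{for every fixed }i\ge1 .
\end{equation}

\paragraph{Step 3: The limit.} Passing to subsequences, we may assume that $\theta\to\tau\in[0,\tau_0]$.

If $\tau=0$, Lemma \ref{lem:exp} and \eqref{eq:main} give $\dTV(\xi|_A,\zeta|_A)=\frac s2\|\Pi_\lambda Z^2\|+o(\theta)$. By the central limit theorem and uniform integrability,
$$\|\Pi_\lambda Z^2\|=\lambda^{-2}\,\EE\big|(\zeta(A)-\lambda)^2-\zeta(A)\big|\sim\frac{1}{\lambda}\int_\RR|x^2-1|\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,\dint x=\frac{4}{\sqrt{2\pi e}\,\lambda}.$$
So the distance is asymptotic to $\chi\theta/\sqrt{2\pi e}$. Differentiating the Gaussian density with respect to the variance shows that the same is true of $\dTV(\cN(0,1),\cN(0,1+\chi\theta))$.

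If $\tau>0$, we use
$$\|\Pi_\lambda e^\Psi-\Pi_\lambda e^{sZ^2}\|\le\sum_{i\ge1}\frac1{i!}\big\|(\Pi_{\lambda/i}\Psi)^i-(s\,\Pi_{\lambda/i}Z^2)^i\big\|.$$
Each term tends to zero by \eqref{eq:main}. By \eqref{eq:Psin} and Lemma \ref{lem:smooth}, the $i$-th term is at most $2(C\tau_0)^i$. Hence the sum tends to zero.

Since $\lambda Z+sZ^2=(\lambda-2s)Z+s((Z+1)^2-1)$, the measure $\Pi_\lambda e^{sZ^2}$ is the law of $X_1+2X_2$ independent points with distribution $\mu$. Here $X_1$ and $X_2$ are independent Poisson variables with means $\lambda-2s\ge\lambda/2$ and $s$. The total variation distance of this law from $\Pi_\lambda$ equals that between $X_1+2X_2$ and $\zeta(A)$. These variables have mean $\lambda$ and variances $\lambda(1+\chi\theta)$ and $\lambda$. The local central limit theorem and Scheff\'e's lemma give the limit $\dTV(\cN(0,1),\cN(0,1+\chi\tau))$. This proves (i).

\paragraph{Step 4: Proof of (ii).} Let $n_0=\lceil2\Theta(\XX)\rceil$ and $e_0=n_0(k+1)(d-k)+1$. The distances of $e_0$ specified pairs among at most $n_0$ flats in general position depend smoothly on fewer than $e_0$ real parameters. Hence all vectors obtained in this way lie in one Lebesgue null set of $\RR^{e_0}$.

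Almost surely, no tuple of distinct points of $\zeta$ lies in this set. On the other hand, $\xi|_A$ contains such a tuple whenever $\eta(\XX)\le n_0$ and $\xi(A)\ge e_0$. Choose $\tau_1$ such that $\tau_1N\ge2e_0$. By the Mecke formula, $\operatorname{Var}\xi(A)=\lambda+|\gamma_\wedge|\le\lambda+C\lambda^2/N$. Chebyshev's inequality now shows that each of the two conditions fails with probability at most $C/N$. \hfill$\Box$

\end{document}
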